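\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\En}{\mathcal E}
\newcommand{\Hi}{\mathcal H}
\newcommand{\aux}{\mathrm{aux}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\rb}{\overline\R_{\mathrm{Bohr}}}
\newcommand{\vc}{\mathbf c}
\DeclareMathOperator{\typ}{type}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
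\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On the Regularity Threshold for Almost Periodic\\ Parallel Transports in Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parallel transport of the homogeneous isotropic connection $cA_\ast$ along a curve is a function of $c\in\R$. If the unit tangent of the curve has $L^2$-modulus of continuity $o(\sqrt h)$, this function is almost periodic only for straight curves. This proves a conjecture of Brunnemann and Fleischhack on analytic edges and extends it to $C^{1,\alpha}$ curves with $\alpha>\frac12$. The hypothesis is optimal: every regular $C^1$ curve is a $C^1$ limit of curves that have almost periodic parallel transport, have modulus $O(\sqrt h)$, and are $C^{1,\alpha}$ for all $\alpha<\frac12$. Piecewise analytic paths, curved models and the anisotropic model are treated as well.
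\end{abstract}

\section{Introduction}

Loop quantum cosmology (LQC) describes a flat homogeneous isotropic universe by a line of connections $cA_\ast$, and it replaces this line by its Bohr compactification $\rb$ \cite{ABL}. A parallel transport of loop quantum gravity (LQG) extends continuously to $\rb$ iff it is almost periodic in $c$. Straight edges have this property. Brunnemann and Fleischhack \cite{BF} proved that all \emph{sufficiently short} initial arcs of a non-straight analytic edge lack it, and they deduced that the embedding of the classical configuration spaces does not extend to the quantum ones. Their argument leaves room for isolated exceptional arcs. They conjectured that there are none, verified this for spirals, and expected the corresponding statement with geodesics in spherical and hyperbolic universes. Later, Fleischhack \cite{F} determined the algebra generated by the parallel transports along all analytic edges. This does not identify the individual curves with almost periodic transport, and we know of no earlier proof of the two conjectures.

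We prove both, and we determine how much regularity the phenomenon needs. Let $T$ be the unit tangent of a rectifiable curve. If
\[
 \int |T(t+h)-T(t)|^2\,\dd t \;=\; o(h),
\]
almost periodicity forces the curve to be straight (Theorem \ref{thm:rigid}). The statement is even local: on a curve without retracings and with almost periodic transport, every subarc of this regularity is straight. Hence polygons are the only piecewise analytic paths with almost periodic transport. With $O(h)$ in place of $o(h)$, the opposite happens. Curves with almost periodic transport are then $C^1$-dense, and they can be taken of class $C^{1,\alpha}$ for all $\alpha<\frac12$ (Theorem \ref{thm:flex}). So the critical H\"older exponent is $\frac12$.

We proceed as follows. First we relate the integral above to the parallel transport at imaginary $c$, i.e., to the hyperbolic development used by Hambly and Lyons \cite{HL}. Exponential types then let us pass from a curve to its subarcs, and non-almost periodicity follows. Next we turn to polygons, whose transports are $SU(2)$ nonlinear Fourier series \cite{AMT}. We refine a polygon again and again, in the spirit of Nash's iteration \cite{Nash}, such that the corners disappear while the transports converge uniformly in $c$. This relies on the fact that a long train of weak wave packets can build up a large phase. The underlying logarithmic divergence appears in \cite{MTT}, and our trains are close relatives of the ``daisies'' of Denisov \cite{D}. We end with the configuration spaces and with the curved and anisotropic models. The classical facts we use are stated in an appendix.

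\section{Preliminaries}

A \emph{curve} is a rectifiable map $\gamma:[0,L]\to\R^3$ parametrized by arc length. We write $T=\dot\gamma$ and $S=T\cdot\sigma$, where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. As in \cite{BF}, let $A_\ast=\sum_j\tau_j\,\dd x^j$ with $\tau_j=-\I\sigma_j$. The parallel transport of $zA_\ast$ from $\gamma(s)$ to $\gamma(t)$ solves
\begin{equation}\label{eq:ode}
 \partial_t\, g_{s,t}(z)=\I z\,S(t)\,g_{s,t}(z),\qquad g_{s,s}(z)=1 .
\end{equation}
It is entire in $z$, lies in $SU(2)$ for real $z=c$, and satisfies
\begin{equation}\label{eq:basic}
 \|g_{s,t}(z)\|\le \e^{|t-s|\,|\im z|},\qquad g_{s,t}'(0)=\I\,(\gamma(t)-\gamma(s))\cdot\sigma .
\end{equation}
Matrices carry the operator norm. We set
\[
 g:=g_{0,L},\qquad W(z):=\e^{\I zL}g(z),
\]
so that $\|W\|\le1$ on the upper half-plane. We call $\gamma$ \emph{almost periodic} iff $g|_\R$ is, and \emph{straight} iff $T$ is constant. The letter $C$ denotes constants that may change from line to line and may depend on $L$.

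\begin{lemma}\label{lem:straight}
If $W(c)v$ is independent of $c$ for some unit vector $v\in\C^2$, then $\gamma$ is straight.
\end{lemma}
\begin{proof}
Differentiating at $c=0$ gives $\int_0^L\langle v,(1+S)v\rangle\,\dd t=0$. The integrand equals $1+T\cdot\langle v,\sigma v\rangle$, and $\langle v,\sigma v\rangle$ is a unit vector. Hence $T=-\langle v,\sigma v\rangle$ almost everywhere.
\end{proof}

\section{An Energy for the Tangent}

\begin{definition}
The \emph{energy} of $\gamma$ at scale $h\le L$ is
\[
 \En(h):=\sup_{0<u\le h}\ \frac1u\int_0^{L-u}|T(t+u)-T(t)|^2\,\dd t .
\]
The curve is called \emph{tame} iff $\En(h)\to0$ for $h\to0$.
\end{definition}

A curve is tame if $T\in C^\alpha$ with $\alpha>\frac12$, or if $T$ is continuous and of bounded variation. By Plancherel's theorem and dominated convergence, it is also tame if $T$ lies in the Sobolev space $H^{1/2}$. A polygon with a corner has bounded energy, but is not tame.

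\begin{lemma}\label{lem:energy}
\begin{enumerate}
\item If $\gamma$ is tame, then $\|W(\I y)\|\to1$ for $y\to\infty$.
\item If $\liminf_{y\to\infty}\|W(\I y)\|>0$, then $\En$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h=1/y\le L/2$. For a unit vector $v$, put $w(t)=\e^{-yt}g_{0,t}(\I y)v$ and $n=-\langle w,\sigma w\rangle/|w|^2$. Then $|n|=1$, and $\dot w=-y(1+S)w$ gives
\begin{equation}\label{eq:bloch}
 \dot n=2y\bigl(T-(T\cdot n)n\bigr),\qquad \log|W(\I y)v|=-\frac y2\int_0^L|T-n|^2\,\dd t .
\end{equation}

1. Let $T_h(t)$ be the mean of $T$ over $[\vartheta t,\vartheta t+h]$, where $\vartheta=1-h/L$. This interval contains $t$ and lies in $[0,L]$. The definition of $\En$ and the Cauchy--Schwarz inequality yield
\[
 1-|T_h|^2\le\En(h),\qquad \int|T-T_h|^2\le h\,\En(h),\qquad \int|\dot T_h|^2\le \En(h)/h .
\]
For small $h$, the unit vector $u=T_h/|T_h|$ therefore satisfies
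\[
 y\int|T-u|^2+y^{-1}\int|\dot u|^2\le 8\,\En(h).
\]
Choose $v$ with $n(0)=u(0)$, and let $f=1-n\cdot u=\frac12|n-u|^2$. As long as $f\le1$, we have
\begin{align*}
 \dot f&=-2y\,T\cdot\bigl(u-(n\cdot u)n\bigr)-(n-u)\cdot\dot u\\
 &\le-2yf(2-f)+\sqrt{2f}\,\bigl(2y|T-u|+|\dot u|\bigr)
 \;\le\;-yf+4y|T-u|^2+y^{-1}|\dot u|^2 .
\end{align*}
Thus $f(t)+y\int_0^tf\le32\,\En(h)$. For small $h$, then, $f$ never reaches $1$, and the bound holds on all of $[0,L]$. It follows that $y\int|T-n|^2\le C\En(h)\to0$, and \eqref{eq:bloch} gives the claim.

2. Choose $v$ with $|W(\I y)v|=\|W(\I y)\|$. From $|\dot n|\le2y|T-n|$ we get $\|n(\cdot+h)-n\|_{L^2}\le2\|T-n\|_{L^2}$. Hence
\[
 h^{-1}\|T(\cdot+h)-T\|_{L^2}^2\le16y\,\|T-n\|_{L^2}^2=-32\log\|W(\I y)\|.\qedhere
\]
\end{proof}

\section{Exponential Types}

Consider the group of entire matrix functions $k$ of exponential type with $k(\R)\subseteq SU(2)$. Let $\typ k$ be the largest type of an entry of $k$ in the upper half-plane (see the appendix). The entries of $k^{-1}$ are those of $k$ up to signs, and $k(\bar z)^\ast=k(z)^{-1}$. Hence $\typ k^{-1}=\typ k\geq0$ and $\|k(z)\|\le \e^{|\im z|\typ k}$. In particular, $k$ is constant if its type is $0$, and
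\[
 d(k,k'):=\typ(k'k^{-1})
\]
is a pseudometric.

\begin{lemma}\label{lem:four}
We have
\[
d(k_0,k_1)+d(k_2,k_3)\le\max\{d(k_0,k_2)+d(k_1,k_3),\ d(k_0,k_3)+d(k_1,k_2)\}.
\]
\end{lemma}
\begin{proof}
Up to signs, the entries of $k_ik_j^{-1}$ are the determinants $[x_i,x_j]$ formed from a row $x_i$ of $k_i$ and a row $x_j$ of $k_j$. Any four rows satisfy
\[
 [x_0,x_1][x_2,x_3]=[x_0,x_2][x_1,x_3]-[x_0,x_3][x_1,x_2].
\]
Choose them such that both factors on the left have maximal type. The claim follows, since types of scalar functions add under multiplication.
\end{proof}

A curve is \emph{reduced} iff no nontrivial subarc factors continuously through a loop in a real tree. The next lemma is a form of the length conjecture for path signatures. That conjecture was proved in special cases in \cite{HL,BG} and in general by Medwed \cite{M}. The version for the hyperbolic development is in Schell's work \cite[Theorem 3.20]{Sch}. We include a proof, since Lemma \ref{lem:four} makes it short.

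\begin{lemma}\label{lem:length}
If $\gamma$ is reduced, then $\typ g=L$.
\end{lemma}
\begin{proof}
Put $d(s,t):=d(g_{0,s},g_{0,t})=\typ g_{s,t}$. By \eqref{eq:basic} and Bernstein's inequality,
\[
 |\gamma(t)-\gamma(s)|\le d(s,t)\le|t-s| .
\]
The metric quotient of $([0,L],d)$ is connected and satisfies the four-point condition. So it is a real tree, and $\gamma$ factors through it. As $\gamma$ is reduced, the quotient map is injective. An arc in a real tree is a geodesic, whence $d$ is additive along $[0,L]$. Thus $d(0,L)\ge\sum_j|\gamma(t_{j+1})-\gamma(t_j)|$ for every partition, i.e., $d(0,L)\ge L$.
\end{proof}

\section{Non-Almost Periodicity}

\begin{theorem}\label{thm:rigid}
Let $\gamma$ be an almost periodic curve.
\begin{enumerate}
\item If $\gamma$ is tame, then it is straight.
\item If $\gamma$ is reduced, then each of its tame subarcs is straight.
\end{enumerate}
\end{theorem}
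\begin{proof}
Let $\gamma|_{[s,t]}$ be tame and put $V(z)=\e^{\I z(t-s)}g_{s,t}(z)$. By Lemma \ref{lem:energy}, there are unit vectors $u_y,v_y$ with $\langle u_y,V(\I y)v_y\rangle\to1$. The function $1-\re\langle u_y,Vv_y\rangle$ is bounded and harmonic in the upper half-plane, and it equals $\frac12|Vv_y-u_y|^2$ on $\R$. Poisson's formula at $\I y$ gives
\[
 \frac1y\int_{-y}^y|V(c)v_y-u_y|^2\,\dd c\longrightarrow0 .
\]
Fix $n\ge1$. The $\frac1n$-almost periods $\xi$ of $g$ are relatively dense. So $[-y,y]$ contains disjoint intervals $[\xi-n,\xi+n]$ whose number grows linearly with $y$. Consequently, there are a $\frac1n$-almost period $\xi_n$ and unit vectors $u_n,v_n$ with
\begin{equation}\label{eq:shift}
 \int_{-n}^n\bigl|\e^{\I c(t-s)}g_{s,t}(c+\xi_n)v_n-u_n\bigr|^2\,\dd c\le\frac1n .
\end{equation}
By \eqref{eq:basic} and Montel's theorem, we may pass to a subsequence along which $u_n\to u$, $v_n\to v$ and, locally uniformly on $\C$,
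\[
 g(\cdot+\xi_n)\to g,\qquad g_{0,r}(\cdot+\xi_n)\to k_r\quad\text{for }r\in\{s,t\}.
\]
Then \eqref{eq:shift} becomes $\e^{\I c(t-s)}k_t(c)k_s(c)^{-1}v=u$ for all $c$. For $[s,t]=[0,L]$ this reads $Wv=u$, and Lemma \ref{lem:straight} proves the first claim.

Now let $\gamma$ be reduced. By \eqref{eq:basic}, both $k=k_r$ and $k=g_{0,r}$ satisfy $d(1,k)\le r$ and $d(k,g)\le L-r$. Lemma \ref{lem:four} gives $d(k_r,g_{0,r})+d(1,g)\le L$, while $d(1,g)=L$ by Lemma \ref{lem:length}. So $k_r=U_r\,g_{0,r}$ with constant $U_r\in SU(2)$. It follows that $V(c)U_s^{-1}v=U_t^{-1}u$, and Lemma \ref{lem:straight} applies to the subarc.
\end{proof}

The first part contains the statement conjectured in \cite[Section 5]{BF}.

\begin{corollary}
If $\gamma$ is analytic and not straight, then $g_{0,t}$ is not almost periodic for any $0<t\le L$.
\end{corollary}

The paths of LQG are piecewise analytic and are taken modulo immediate retracings, which do not affect parallel transports.

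\begin{corollary}\label{cor:polygon}
A piecewise analytic path without immediate retracings is almost periodic iff it is a polygon.
\end{corollary}
\begin{proof}
The transport along a polygon is a finite product of periodic functions. Conversely, cut the path at its break points and at the finitely many zeros of its velocity. On each closed piece, the unit tangent is continuous and of bounded variation. So the pieces are tame, and after further cutting they are injective.

It remains to see that the path is reduced. Suppose a subarc factors through a loop in a real tree, and consider a time at which the loop is farthest from its base point. The loop is injective just before and just after that time. Both of these arcs have to leave the farthest point along the geodesic to the base point. This is an immediate retracing.
\end{proof}

\section{Polygons}

We now prepare the converse. For $z\in\C$ and $\varphi\in\R$, let
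\[
 R(z):=\exp\begin{pmatrix}0&z\\-\bar z&0\end{pmatrix},\qquad D(\varphi):=\diag(\e^{\I\varphi/2},\e^{-\I\varphi/2}).
\]
Then $D(\varphi)R(z)D(-\varphi)=R(\e^{\I\varphi}z)$ and $\|R(z)-R(z')\|\le|z-z'|$. All factors below are unitary, so errors in a product add up.

A \emph{chain} is a finitely supported function $F:\R\to\C$. Its values $F_t$ are called \emph{atoms}. We put
\[
 \widehat F(c):=\sum_tF_t\,\e^{\I ct},\qquad \Pi_F(c):=\prod_tR(F_t\,\e^{\I ct}),
\]
where larger $t$ always stand further to the left. Translating $F$ by $t_0$ has the same effect on $\Pi_F(c)$ as multiplying $F$ by $\e^{\I ct_0}$. A chain supported in $(0,L)$ defines a polygon of length $L$ through
\[
 S_F(t):=U_F(t)^{-1}\sigma_3U_F(t),\qquad U_F(t):=\prod_{t'<t}R(F_{t'}).
\]
By \eqref{eq:ode}, the function $D(-2ct)U_F(t)g_{0,t}(c)$ is constant between atoms and gains the left factor $R(F_t\e^{-2\I ct})$ at each atom. Hence the transport along this polygon is
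\begin{equation}\label{eq:polygon}
 g(c)=\Pi_F(0)^{-1}D(2cL)\,\Pi_F(-2c).
\end{equation}

Let $\Hi$ be the conjugation operator, $\Hi\,\e^{\I\lambda c}=-\I\sgn(\lambda)\,\e^{\I\lambda c}$. It maps even functions to odd ones. For smooth $2\pi$-periodic $f$ and $0<h\le\frac12$, we have
\begin{equation}\label{eq:H}
\begin{gathered}
 \Hi f(y)=\frac1{2\pi}\int_0^\pi\bigl(f(y-u)-f(y+u)\bigr)\cot\frac u2\,\dd u,\\
 |\Hi f|\le C\Bigl(\|f\|_\infty\log\frac1h+h\|f'\|_\infty\Bigr).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:second}
For every chain, $\bigl\|\Pi_F-R(\widehat F)\,D(-\Hi|\widehat F|^2)\bigr\|_\infty\le C\|F\|_1^3$.
\end{lemma}
\begin{proof}
We may assume $\|F\|_1\le1$. Since $|\Hi|\widehat F|^2|\le\|F\|_1^2$, it suffices to compare the expansions up to second order in $F$. The orders $0$ and $1$ agree. The second-order term of $\Pi_F$ is $-\diag(X,\bar X)$ with
\[
 X=\sum_{t>t'}F_t\overline{F_{t'}}\,\e^{\I c(t-t')}+\frac12\sum_t|F_t|^2=\frac12(1+\I\Hi)|\widehat F|^2 .
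\]
The other product has the same second-order term.
\end{proof}

So an atom can be replaced by many smaller ones, at the cost of a cubic error and a unimodular factor depending on $c$. We need this on many scales at once. For small $\delta>0$, put
\[
 M:=2\bigl\lceil\log^2\tfrac1\delta\bigr\rceil+1,\qquad Q:=\bigl\lceil\exp\sqrt{\log\tfrac1\delta}\,\bigr\rceil,\qquad P:=2QM^4+1,\qquad \delta_j:=\delta P^{-j}.
\]
In this section and the next, $o(1)$ refers to $\delta\to0$ and is uniform in all other data. A quantity is \emph{negligible}, written $\negl$, iff it is $O(\delta^k)$ for every $k$. Note that $M=Q^{o(1)}$ and $P=Q^{1+o(1)}=\delta^{-o(1)}$. Let
\[
 \psi(v):=2Q\sum_{l=1}^Q\Bigl(1-\frac lQ\Bigr)\frac{\cos lv-1}{l^2}.
\]
For an integer $\mu$ with $0<|\mu|\le M^3$, let $q^\mu$ be the chain on $\Z$ formed by the Fourier coefficients of $\e^{\I\mu\psi}$ with index $|l|<P/2$.

\begin{lemma}\label{lem:flat}
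We have $\|q^\mu\|_\infty\le\varrho$, where $\varrho:=CQ^{-1/2}=P^{-1/2+o(1)}$. The omitted Fourier coefficients have negligible $\ell^1$-norm.
\end{lemma}
\begin{proof}
We have $\psi''=Q(1-K)$ with the Fej\'er kernel $K(v)=\sin^2(Qv/2)/(Q\sin^2(v/2))$. Hence $\psi''\ge Q/2$ on $[5Q^{-1/2},2\pi-5Q^{-1/2}]$. Van der Corput's lemma on this interval and the trivial bound on its complement give the first claim.

Next, $\|\psi'\|_\infty\le4\pi Q$ and $\psi$ has degree at most $Q$. So $|\im\psi|\le4\pi\e<35$ on the strip $|\im v|\le1/Q$. Therefore the $l$-th coefficient is at most $\exp(35M^3-|l|/Q)$. Now sum over $|l|>QM^4$.
\end{proof}

Fix an integer $J\le\delta^{-12}$. A \emph{kernel of level $r\le J$} with \emph{charges} $\mu_{r+1},\dots,\mu_J$, where $0<|\mu_j|\le M^3$, is the chain $p$ that has the atom $\prod_{j>r}q^{\mu_j}_{l_j}$ at the point $\sum_{j>r}l_j\delta_j$, for $|l_j|<P/2$. These points are distinct and lie in $\delta_J\Z\cap(-\delta_r/2,\delta_r/2)$. For $r=J$, the kernel is the unit atom at $0$. By Lemma \ref{lem:flat},
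\begin{equation}\label{eq:kernel}
 \|p\|_\infty\le\varrho^{J-r},\qquad \|p\|_2=1-\negl,\qquad \widehat p(c)=\exp\Bigl(\I\sum_{j>r}\mu_j\psi(\delta_jc)\Bigr)+\negl .
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $p$ be a kernel of level $r$, let $|z|\le1/P$, and let $I$ be an interval. Then
\begin{align}
 \|\Pi_{zp}-R(z\widehat p)\|_\infty&\le CP^2|z|^3+\negl\cdot|z|^2,\label{eq:k1}\\
 \|\Pi_{zp|_I}-1\|_\infty&\le CP|z|\,\min\Bigl\{1,\frac{|I|+\delta_J}{\delta_r}\Bigr\}^{1/2-o(1)}.\label{eq:k2}
\end{align}
\end{lemma}
\begin{proof}
Fix $c$. For $r\le j\le J$, let $p^{(j)}$ be the chain built from the factors $r+1,\dots,j$ only, and let $z_j=z\prod_{i>j}\widehat{q^{\mu_i}}(\delta_ic)$. Then $|z_j|\le2|z|$. The matrices $\Pi_{z_jp^{(j)}}(c)$ lead from $R(z\widehat p(c))$ for $j=r$ to $\Pi_{zp}(c)$ for $j=J$.

In the step from $j-1$ to $j$, an atom $w\,\widehat q(\delta_jc)$ is replaced by a copy of $wq$ with spacing $\delta_j$. Here $q=q^{\mu_j}$, and $w$ runs over the atoms of $z_jp^{(j-1)}$. We have $\|q\|_1\le P^{1/2}$. Moreover, $\Hi|\widehat q|^2$ is negligible, since the coefficients of $|\widehat q|^2-1$ have negligible $\ell^1$-norm. By Lemma \ref{lem:second}, the replacement costs $CP^{3/2}|w|^3+\negl\cdot|w|^2$. As $\sum|w|^2\le4|z|^2$ and $|w|\le2|z|\varrho^{j-1-r}$, summing over $w$ and $j$ gives \eqref{eq:k1}.

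A block of level $j$ is the set of points of $\delta_J\Z$ within distance $\delta_j/2$ of a given point of $\delta_j\Z$. On such a block, $zp$ is a translated kernel of level $j$ times a number of modulus at most $|z|\varrho^{j-r}$. By \eqref{eq:k1}, the product over the block is within $C|z|\varrho^{j-r}$ of $1$. Now split $\delta_J\Z\cap I\cap(-\delta_r/2,\delta_r/2)$ into maximal blocks. Each level occurs at most $2P$ times, and only levels $j\geq r$ with $\delta_j\le|I|+\delta_J$ occur. Since $\varrho^{j-r}=(\delta_j/\delta_r)^{1/2-o(1)}$, the geometric series gives \eqref{eq:k2}.
\end{proof}

\section{Refining a Polygon}

Spreading the atoms multiplies them by phases that depend on $c$. This is harmless if $\Pi_F$ hardly notices such phases. We will arrange this with the help of weak auxiliary atoms.

\begin{definition}
A \emph{marked chain of mesh $\delta$} is a chain $F$ supported in $\delta\Z\cap[\delta,L-\delta]$, each of whose atoms is labelled by one of the three functions
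\[
 \lambda_t(\zeta)=\e^{\I|\zeta|^2},\qquad \lambda_t(\zeta)=\e^{-\I|\zeta|^2},\qquad \lambda_t(\zeta)=\zeta
\]
of $\zeta\in\C$. The atoms with the third label are \emph{auxiliary} and form the chain $F^\aux$. The others are \emph{main} atoms. We put $F^\zeta_t:=\lambda_t(\zeta)F_t$.
\end{definition}

\begin{proposition}\label{prop:refine}
Let $\delta$ be sufficiently small and $0\le\kappa\le\frac1{20}$. Let $F$ be a marked chain of mesh $\delta$ with $\|F\|_\infty\le\delta^{1/2-\kappa}$. Then there is a marked chain $G$ of some mesh $\delta'\le\delta^2$ with the following properties.
\begin{enumerate}
\item[(a)] $\|G\|_\infty\le(\delta')^{1/2-o(1)}$.
\item[(b)] For each $c$ there is a $\zeta$ with $|\zeta|\le4$ and $\|\Pi_{G^0}(c)-\Pi_{F^\zeta}(c)\|\le C\|F^\aux\|_2^2+\delta^{1/4}$.
\item[(c)] $\|S_{G^0}-S_{F^0}\|_\infty\le\delta^{1/2-3\kappa-o(1)}$.
\item[(d)] $\|S_{G^0}(t)-S_{G^0}(t')\|\le h^{1/2-\kappa-o(1)}$ whenever $|t-t'|\le h$ and $\delta'\le h\le\delta$.
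\item[(e)] $\|G^\aux\|_2^2\le\delta$, and $\|\Pi_{G^\zeta}-\Pi_{G^0}\|_\infty\le\delta$ for all $|\zeta|\le4$.
\end{enumerate}
\end{proposition}

The proof fills the rest of this section. The idea is to substitute a function of $c$ for $\zeta$. It will depend on $c$ both directly and through a slow variable $y=\delta'c$, which we keep independent at first. The substitution splits each atom into packets. Each packet is present only for $y$ in a short arc, and the packets are lined up in the order of their arcs. This order allows weak auxiliary packets to shift the phases of all main packets by the same amount.

Choose an even integer $N$ with $\delta^{-6}\le\log N\le2\delta^{-6}$. Let $r$ be the least integer with $M^3N\delta_{r-1}\le\delta_1/4$, and put
\[
 J:=r^2,\qquad \eta:=\sqrt{\pi/\log N}\le2\delta^3 .
\]
Then $J\le\delta^{-12}$. Moreover, $N$ and $1/\delta_r$ are $\delta_J^{-o(1)}$, whence $\varrho^{J-r}=\delta_J^{1/2-o(1)}$. Let $y_k=2\pi k/N$. For $\chi\in C_c^\infty(-1,1)$, we write $\chi_k(y)$ for the $2\pi$-periodization of $\chi(\frac{Ny}{2\pi}-k)$.

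\subsubsection*{Step 1: The main packets}

Let $b_\ast^2/2$ be the first positive zero of the Bessel function of order $0$, with $b_\ast>0$. Then $b_\ast<2.2$, and $\exp(\pm\I b_\ast^2\sin^2\beta)$ has mean zero in $\beta$. Fix $b\in C_c^\infty(-1,1)$ with $0\le b\le b_\ast$ and $b=b_\ast$ on $[-\frac12,\frac12]$. For $\beta=(\beta_0,\dots,\beta_{N-1})$, put
\[
 Z(y,\beta):=\sum_{k\text{ even}}b_k(y)\sin\beta_k+\I\sum_{k\text{ odd}}b_k(y)\sin\beta_k .
\]
At each $y$, at most two of the $b_k$ are non-zero, their indices are cyclically consecutive, and one of them equals $b_\ast$. In particular, $|Z|^2=\sum_kb_k^2\sin^2\beta_k<16$. Expand
\[
 \lambda_t\bigl(Z(y,\beta)\bigr)=\sum_{m\in\Z^N}a^t_m(y)\,\e^{\I m\cdot\beta}.
\]
For each of the three labels, $a^t_0\equiv0$. If $a^t_m(y)\ne0$ and $m_k\ne0$, then $b_k(y)\ne0$. Since the left side extends to an entire function of $\beta$, we have $|a^t_m|\le C\e^{-\|m\|_1}$. Moreover, $|\partial_y^na^t_m|\le C_nN^n$.

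From now on we keep only those $m\ne0$ that are supported in two cyclically consecutive indices and have all $|m_k|<M/2$. The other coefficients have negligible $\ell^1$-norm. Let $M_0=1$, let $M_k=M$ for odd $k$, and let $M_k=M^2$ for even $k\ne0$. Put
\[
 \mu(m):=\sum_kM_km_k,\qquad \nu(m):=\sum_kkM_km_k .
\]
Then $0<|\mu|\le M^3$ and $|\nu|\le M^3N$, and $M$ divides $\mu$ iff $m_0=0$. For fixed $y$, the map $\mu$ is injective on the $m$ with $a^t_m(y)\ne0$. With $r_0=1$ and $r_k=r$ for $k\ne0$, define
\[
 \beta_k(c):=M_k\Bigl((3\delta_1+k\delta_{r-1})\,c+\sum_{r_k<j\le J}\psi(\delta_jc)\Bigr).
\]
If $m_0\ne0$, let $p_m$ be the kernel of level $1$ with charges $m_0$ for $j\le r$ and $\mu(m)$ for $j>r$. If $m_0=0$, let $p_m$ be the kernel of level $r$ with all charges equal to $\mu(m)$. By \eqref{eq:kernel},
\[
 \e^{\I c(3\mu\delta_1+\nu\delta_{r-1})}\,\widehat{p_m}(c)=\e^{\I m\cdot\beta(c)}+\negl .
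\]

The \emph{main packet} $(t,m)$ is the chain $F_t\,a^t_m(y)\,p_m$, translated by $t+3\mu\delta_1+\nu\delta_{r-1}$. Let $E^{y,t}$ be the sum of these packets over $m$, and let $E^y=\sum_tE^{y,t}$. For $t\in\supp F$ and $0<|\mu|\le M^3$, the \emph{cell} $(t,\mu)$ is the open interval of length $3\delta_1$ centred at $t+3\mu\delta_1$. The cells are disjoint, lie within $\delta/2$ of $t$, and their number is at most $\delta^{-1-o(1)}$. Each main packet lies within $3\delta_1/4$ of the centre of its cell. For fixed $y$, a cell contains at most one non-zero main packet.

We claim that, with $\zeta=Z(y,\beta(c))$,
\begin{equation}\label{eq:atom}
 \bigl\|\Pi_{E^{y,t}}(c)-R(F^\zeta_t\,\e^{\I ct})\bigr\|\le\delta^{-o(1)}|F_t|^3+\negl+C|F^\aux_t|^2 ,
\end{equation}
and that the last term can be dropped for $y=c=0$. By \eqref{eq:k1}, we may replace the product over the packet $(t,m)$ by $R(w_{\mu(m)})$, where $w_{\mu(m)}=F_t\,\e^{\I ct}a^t_m(y)\,\e^{\I m\cdot\beta(c)}$. Regard $w$ as a chain on $\Z$. Then $\|w\|_1\le C|F_t|$, and the resulting product is $\Pi_w(0)$. Up to coefficients of negligible $\ell^1$-norm,
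\[
 \widehat w(v)=F_t\,\e^{\I ct}\,\lambda_t\bigl(Z(y,(\beta_k(c)+M_kv)_k)\bigr).
\]
For a main atom the right side has constant modulus, so $\Hi|\widehat w|^2$ is negligible. For an auxiliary atom, $|\Hi|\widehat w|^2|\le C|F_t|^2$. If in addition $y=c=0$, then $\widehat w(v)=F_tb_\ast\sin v$, and $\Hi|\widehat w|^2$ vanishes at $v=0$. Lemma \ref{lem:second} now gives \eqref{eq:atom}.

By Parseval's identity and \eqref{eq:kernel},
\[
 \|E^y\|_2^2=\text{const}+\tfrac12\|F^\aux\|_2^2\sum_kb_k(y)^2+\epsilon(y),
\]
where $\epsilon$ is negligible and $|\epsilon'|\le N^2$. The sum over $k$ is a fixed smooth periodic function of $Ny$, so its conjugate function is bounded independently of $N$. We apply \eqref{eq:H} to $\epsilon$ with $h=N^{-3}$. Since $\log N\le2\delta^{-6}$, we obtain
\begin{equation}\label{eq:phase}
 \bigl|\Hi\,\|E^y\|_2^2\bigr|\le C\|F^\aux\|_2^2+\negl .
\end{equation}
Here and in the remaining steps, $\Hi$ acts on the variable $y$.

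\subsubsection*{Step 2: The auxiliary packets}

Fix a real $\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}\chi(x-k)^2=1$. Put
\[
 \Phi_l:=\sum_{k=l+1}^{l+N}\Bigl(1+\frac kN\Bigr)\chi_k^2\quad(0\le l\le N),\qquad \Phi_{-1}:=0,\qquad\Phi_{N+1}:=4 .
\]
Then $\Phi_l-\Phi_{l-1}=\omega_l^2$, where $\omega_0=\sqrt{\Phi_0}$, $\omega_{N+1}=\sqrt{4-\Phi_N}$, and $\omega_l=\chi_l$ for $1\le l\le N$. These functions satisfy $|\partial^n\omega_l|\le C_nN^n$, and at most four of them are non-zero at any point. By \eqref{eq:H}, $\eta^2|\Hi\omega_l^2|\le C$. The decisive property is
\begin{equation}\label{eq:log}
 \eta^2\,\Hi\Phi_l(y)=1+O(\eta^2)\qquad\text{if }0\le l\le N\text{ and }|y-y_l|\le100/N\pmod{2\pi}.
\end{equation}
As $\Phi_l(y)=\Phi_0(y-y_l)+l/N$, it suffices to check this for $l=0$. On $[y_1,2\pi]$ we have $\Phi_0(y)=1+\frac y{2\pi}+O(\frac1N)$. So for $|y|\le100/N$, the difference $\Phi_0(y-u)-\Phi_0(y+u)$ equals $1-\frac u\pi+O(\frac1N)$ if $200/N\le u\le\pi$, and it is $O(Nu)$ for smaller $u$. Hence \eqref{eq:H} gives $\Hi\Phi_0(y)=\frac1\pi\log N+O(1)$.

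Give the cell $(t,\mu)$ the sign $s=-1$ if $\mu$ is a negative multiple of $M$, and $s=1$ otherwise. Let $p$ be the kernel of level $r$ with all charges $1$. Into each cell we put the $N+2$ \emph{auxiliary packets}
\[
 \eta\,\omega_l(sy)\,p/\|p\|_2,\qquad l=0,\dots,N+1,
\]
at the following positions relative to the centre:
\[
\begin{array}{l|ccc}
 & l=0 & 1\le l\le N & l=N+1\\ \hline
 M\nmid\mu & -\delta_1 & \delta_1+l\delta_r & \delta_1+l\delta_r\\
 M\mid\mu,\ \mu>0 & -\delta_1 & \mu l\,\delta_{r-1}+\delta_r & \delta_1\\
 M\mid\mu,\ \mu<0 & -\delta_1 & \mu(N-l)\,\delta_{r-1}+\delta_r & \delta_1
\end{array}
\]
They lie in the cell in the order of $l$. The intervals they occupy are disjoint from each other and from those occupied by main packets.

Suppose that a main packet $(t,m)$ is non-zero at $y$, and let $l$ be the index of the last auxiliary packet before it. Then $0\le l\le N$ and
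\begin{equation}\label{eq:near}
 |sy-y_l|\le100/N\pmod{2\pi}.
\end{equation}
Indeed, if $m_0\ne0$, then $l=0$ and $b_0(y)\ne0$. If $m_0=0$, choose $k$ with $m_k\ne0$, so that $|y-y_k|<2\pi/N$. We have $\nu=k\mu\pm M_{k'}m_{k'}$ for a neighbour $k'$ of $k$, and $|M_{k'}m_{k'}|\le2|\mu|$. Thus $|\nu/\mu-k|\le2$. This gives $|l-k|\le3$ for $\mu>0$, and $|l-(N-k)|\le3$ for $\mu<0$.

\subsubsection*{Step 3: The new chain}

Let $\widetilde E^y$ be $E^y$ plus all auxiliary packets. It is supported in $\delta_J\Z$. Label the sites $x$ of auxiliary packets by $\lambda_x(\zeta)=\zeta$, and the other sites in a cell of sign $s$ by $\lambda_x(\zeta)=\e^{-\I s|\zeta|^2}$. Define
\[
 \varphi_x(y):=\Hi\sum_{x'\le x}|E^y_{x'}|^2,\qquad f_x(y):=\e^{-\I\varphi_x(y)}\,\widetilde E^y_x=\sum_{l\in\Z}f_{x,l}\,\e^{\I ly}.
\]
The bounds on the derivatives of $a^t_m$ and $\omega_l$ give $|\partial^n\varphi_x|\le C_nN^{n+2}$, and then $|\partial^nf_x|\le C_nN^{3n}\varrho^{J-r}$ for all $n\ge0$. Consequently,
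\begin{equation}\label{eq:wiener}
 \sum_l|f_{x,l}|\le CN^3\varrho^{J-r}=\delta_J^{1/2-o(1)},\qquad \sum_{|l|>B}|f_{x,l}|\le C_nN^{3n}B^{1-n}\quad(n\ge2).
\end{equation}
Since $n$ is arbitrary and $N=\delta_J^{-o(1)}$, there is an integer $B=\delta_J^{-o(1)}$ for which the second sum is at most $\delta_J^2$. We set
\[
 \delta':=\frac{\delta_J}{2B+1},\qquad G_{x+l\delta'}:=f_{x,l}\quad\text{for }|l|\le B,
\]
and give this atom the label $\lambda_x$. Then $G$ is a marked chain of mesh $\delta'=\delta_J^{1+o(1)}\le\delta^2$, and (a) holds.

Let $|\zeta|\le4$ and $y=\delta'c$. We apply Lemma \ref{lem:second} to the atoms coming from each of the at most $L/\delta_J$ sites $x$. By \eqref{eq:wiener},
\[
 \Pi_{G^\zeta}(c)=\prod_xR\bigl(\lambda_x(\zeta)f_x(y)\,\e^{\I cx}\bigr)\,D\bigl(-|\lambda_x(\zeta)|^2\,\Hi|f_x|^2(y)\bigr)+O\bigl(\delta_J^{1/2-o(1)}\bigr).
\]
Now move the diagonal factors of the main sites to the far left. This multiplies the argument of $R$ at $x$ by $\e^{\I\varphi_x(y)}$. Hence
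\begin{equation}\label{eq:G}
 \Pi_{G^\zeta}(c)=D\bigl(-\Hi\|E^y\|_2^2\bigr)\prod_xX_x^\zeta+O\bigl(\delta_J^{1/2-o(1)}\bigr),
\end{equation}
where
\[
 X^\zeta_x=\begin{cases}R\bigl(\e^{-\I s|\zeta|^2}E^y_x\,\e^{\I cx}\bigr)&\text{at main sites},\\[0.5ex]
 R\bigl(\zeta\widetilde E^y_x\,\e^{\I cx}\bigr)\,D\bigl(-|\zeta|^2\,\Hi|\widetilde E^y_x|^2\bigr)&\text{at auxiliary sites}.\end{cases}
\]

\subsubsection*{Step 4: Proof of (b), (c) and (d)}

For $\zeta=0$, the product in \eqref{eq:G} is $\Pi_{E^y}(c)$. Moreover, $\sum_t|F_t|^3\le L\delta^{1/2-3\kappa}\le L\delta^{7/20}$. So \eqref{eq:atom} and \eqref{eq:phase} give (b).

The derivation of \eqref{eq:G} applies to initial parts of the product as well. By \eqref{eq:wiener}, cutting through the atoms of one site $x$ costs at most $\delta_J^{1/2-o(1)}$. Take $\zeta=0$ and $c=y=0$. A diagonal left factor of $U$ does not change $U^{-1}\sigma_3U$, so
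\[
 \|S_{G^0}-S_{E^0}\|_\infty\le\delta_J^{1/2-o(1)}=(\delta')^{1/2-o(1)} .
\]
It therefore suffices to prove (c) and (d) with $E^0$ in place of $G^0$.

At $y=0$, only $b_0$ is non-zero. Hence each $E^{0,t}$ consists of at most $M$ packets, all of level $1$. We have $Z(0,\beta(0))=0$. To compare $U_{E^0}$ with $U_{F^0}$, use \eqref{eq:atom}, without its last term, for the complete groups $E^{0,t}$, and \eqref{eq:k2} for the one incomplete group. This gives (c).

An interval of length $h\le\delta$ meets at most $2M$ packets of $E^0$. By \eqref{eq:k2}, $S_{E^0}$ varies on it by at most
\[
 CMP\,\delta^{1/2-\kappa}\Bigl(\frac{h+\delta_J}{\delta_1}\Bigr)^{1/2-o(1)}\le\delta^{-\kappa-o(1)}(h+\delta_J)^{1/2-o(1)} .
\]
For $\delta'\le h\le\delta$ we have $\delta_J\le h^{1-o(1)}$ and $\delta^{-1}\le h^{-1}$. This gives (d).

\subsubsection*{Step 5: Proof of (e)}

For every $y$, the auxiliary packets of a cell have squared $\ell^2$-norm $4\eta^2$ in total. By Parseval's identity, $\|G^\aux\|_2^2\le4\eta^2\delta^{-1-o(1)}\le\delta$.

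Fix $c$ and $\zeta$. Write $X^\zeta_x=R_xD(\theta_x)$ for the factors of the $l$-th auxiliary packet of a cell. The $\theta_x$ all have the same sign, and their sum is
\[
 \Theta_l:=-s|\zeta|^2\eta^2\,(\Hi\omega_l^2)(sy)=O(1).
\]
Let $V_x$ be the product of the factors $R_{x'}$ of this packet with $x'<x$, and let $V$ be the product of all of them. By \eqref{eq:k2}, these matrices are within $CP\eta$ of $1$. So $\|V_x^{-1}D(\theta_x)V_x-D(\theta_x)\|\le CP\eta|\theta_x|$, and
\[
 \prod_xR_xD(\theta_x)=V\prod_xV_x^{-1}D(\theta_x)V_x=D(\Theta_l)+O(P\eta).
\]
The error is zero if $\omega_l(sy)=0$, i.e., for all but at most four $l$. Moreover, $\sum_l\Theta_l=0$, because $\Phi_{N+1}$ is constant.

If no main packet of the cell is non-zero at $y$, the product over the cell is thus $1+O(P\eta)$. Otherwise, let $Y$ be the product of the $X^0_x$ over that main packet, and let $l$ be as in \eqref{eq:near}. By \eqref{eq:log},
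\[
 \theta:=-\sum_{l'\le l}\Theta_{l'}=s|\zeta|^2\eta^2(\Hi\Phi_l)(sy)=s|\zeta|^2+O(\eta^2).
\]
So the product over the cell equals
\[
 D(\theta)\;D(-s|\zeta|^2)\,Y\,D(s|\zeta|^2)\;D(-\theta)+O(P\eta)=Y+O(P\eta).
\]
In both cases it is within $O(P\eta)$ of its value for $\zeta=0$. Summing over the cells in \eqref{eq:G} gives $\|\Pi_{G^\zeta}(c)-\Pi_{G^0}(c)\|\le\delta^{2-o(1)}\le\delta$. This completes the proof of Proposition \ref{prop:refine}.\qed

\section{Almost Periodicity}

\begin{theorem}\label{thm:flex}
Let $\gamma_0:[0,L]\to\R^3$ be a curve with continuous unit tangent $T_0$, and let $\varepsilon>0$. Then there is an almost periodic curve $\gamma:[0,L]\to\R^3$ such that
\begin{enumerate}
\item $\gamma(0)=\gamma_0(0)$ and $\|T-T_0\|_\infty<\varepsilon$,
\item $\gamma$ is of class $C^{1,\alpha}$ for every $\alpha<\frac12$,
\item the energy $\En$ of $\gamma$ is bounded.
\end{enumerate}
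\end{theorem}
\begin{proof}
We may assume that $T_0$ is smooth. A rotation of the curve conjugates $g$ by a constant, so we may also assume $T_0(0)\cdot\sigma=\sigma_3$. Write $T_0\cdot\sigma=U^{-1}\sigma_3U$ with a smooth $U:[0,L]\to SU(2)$ and $U(0)=1$. After multiplying $U$ from the left by a suitable $D(\varphi(t))$, the matrix $\dot UU^{-1}$ is off-diagonal. Let $k(t)$ be its upper right entry.

For small $\delta$, put $F_t=\delta k(t)$ for $t\in\delta\Z\cap[\delta,L-\delta]$, and label all atoms by $\e^{\I|\zeta|^2}$. Then $\|F\|_\infty$, $\|F\|_2^2$ and $\|S_F-T_0\cdot\sigma\|_\infty$ are $O(\delta)$. Starting from $F$, we apply Proposition \ref{prop:refine} repeatedly. This yields marked chains of meshes $d_0=\delta$ and $d_{n+1}\le d_n^2$. By (a), their atoms are bounded by $d_n^{1/2-\kappa_n}$ with $0\le\kappa_n\le\frac1{20}$ and $\kappa_n\to0$. Let $S_n$ and $\Pi_n$ belong to the $n$-th chain at $\zeta=0$. From here on, $o(1)$ refers to $n\to\infty$.

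By (c), the $S_n$ converge uniformly to some $S=T\cdot\sigma$ with $|T|=1$. Moreover, $\|S-S_0\|_\infty\le\sum_nd_n^{1/4}$, which gives the first property for small $\delta$. Also by (c), $\|S-S_{n+1}\|_\infty\le d_{n+1}^{1/2-o(1)}$. If $h=|t-t'|\in[d_{n+1},d_n]$, then (d) yields
\[
 \|S(t)-S(t')\|\le h^{1/2-o(1)}+2d_{n+1}^{1/2-o(1)}\le h^{1/2-o(1)} .
\]
This is the second property.

For $n\ge1$, the $n$-th chain satisfies (e) with $\delta=d_{n-1}$. Together with (b), this gives
\[
 \|\Pi_{n+1}-\Pi_n\|_\infty\le Cd_{n-1}+d_n^{1/4}.
\]
So the trigonometric polynomials $\Pi_n$ converge uniformly on $\R$ to an almost periodic function $\Pi$. For each $c$, the transports along the polygons converge to that along $\gamma$, since $S_n\to S$. By \eqref{eq:polygon},
\[
 g(c)=\Pi(0)^{-1}D(2cL)\,\Pi(-2c),
\]
and $\gamma$ is almost periodic.

Finally, $F$ has no auxiliary atoms, and the diagonal entries of $\Pi_{F^\zeta}=D(|\zeta|^2)\Pi_FD(-|\zeta|^2)$ do not depend on $\zeta$. By (b) and the estimate above, the diagonal entries of $\Pi$ are therefore within $C\delta^{1/4}$ of those of $\Pi_F$. The latter have mean value $\prod_t\cos|F_t|=1-O(\delta)$, because every other term in the expanded product has non-zero frequency. Hence $W(c)=\Pi(0)^{-1}\diag(\e^{2\I cL},1)\,\Pi(-2c)$ has non-zero mean. As $W(\I y)$ tends to this mean, Lemma \ref{lem:energy} gives the third property.
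\end{proof}

If $\gamma_0$ is not straight and $\varepsilon$ is small, then $\gamma$ is not straight either. Since $C^\alpha\subseteq H^s$ for $\alpha>s$, Theorems \ref{thm:rigid} and \ref{thm:flex} combine to give

\begin{corollary}\label{cor:threshold}
Consider the assertion that every almost periodic $C^1$ curve in a given class is straight.
\begin{enumerate}
\item It is true for the class $\En(h)=o(1)$ and false for the class $\En(h)=O(1)$.
\item For the class $T\in H^s$, it is true iff $s\ge\frac12$.
\item For the class $C^{1,\alpha}$, it is true if $\alpha>\frac12$ and false if $\alpha<\frac12$.
\end{enumerate}
\end{corollary}

\begin{remark}
The first two items include the borderline case, whereas the third does not. Curves with $|T(t+h)-T(t)|=o(\sqrt h)$, uniformly in $t$, are tame. We do not know whether a non-straight almost periodic curve can be of class $C^{1,1/2}$.
\end{remark}

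\section{Consequences for the Configuration Spaces}

Let $\mathcal P$ be any subgroupoid of the groupoid of piecewise analytic paths in $\R^3$. It need not be closed under taking subpaths; for instance, it may be a group of loops. Give $\overline{\mathcal A}_{\mathcal P}=\mathrm{Hom}(\mathcal P,SU(2))$ the topology of pointwise convergence. The map $\R\to\overline{\mathcal A}_{\mathcal P}$ defined by $c\mapsto cA_\ast$ extends continuously to $\rb$ iff each of its components does, i.e., iff every path in $\mathcal P$ is almost periodic. Corollary \ref{cor:polygon} yields

\begin{corollary}
The map $c\mapsto cA_\ast$ extends continuously to $\rb\to\overline{\mathcal A}_{\mathcal P}$ iff $\mathcal P$ consists of polygons.
\end{corollary}

The existence of the extension for polygons is known \cite{E,F}. The corollary shows that not a single further piecewise analytic path can be admitted. By Theorem \ref{thm:flex}, this changes once paths of class $C^{1,\alpha}$ with $\alpha<\frac12$ are allowed.

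\section{Curved and Anisotropic Cases}

Let $e$ be a smooth $\mathfrak{su}(2)$-valued co-triad on a three-manifold. It defines a metric by declaring the $\tau_j$ orthonormal. Let $A_0$ be a smooth $SU(2)$ connection, and let $u(t)$ be its parallel transport along a piecewise $C^1$ curve $\gamma$ of unit speed. Define a curve $\widetilde\gamma$ in $\R^3$ through its tangent,
\begin{equation}\label{eq:develop}
 \widetilde T\cdot\tau=u^{-1}\,e(\dot\gamma)\,u .
\end{equation}
Differentiation shows that the transport of $A_0+ce$ along $\gamma$ is $u(L)\,\widetilde g(c)$, where $\widetilde g(c)$ is the transport of $cA_\ast$ along $\widetilde\gamma$.

In the spherical and hyperbolic models, the homogeneous isotropic connections are $\Gamma+ce$, where $\Gamma$ is the spin connection of $e$. So the next theorem confirms the expectation of \cite[Section 8]{BF} for these models. It needs no symmetry.

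\begin{theorem}
Let $\gamma$ be of class $C^{1,\alpha}$ with $\alpha>\frac12$. Then the parallel transport of $\Gamma+ce$ along $\gamma$ is almost periodic in $c$ iff $\gamma$ is a geodesic. For $\alpha<\frac12$, this fails for every $e$.
\end{theorem}
\begin{proof}
Take $A_0=\Gamma$. Since $u$ is $C^1$, the curves $\gamma$ and $\widetilde\gamma$ have the same H\"older regularity (we may assume $\alpha\le1$). Moreover, $\widetilde T$ is constant iff $\dot\gamma$ is parallel along $\gamma$. So Theorem \ref{thm:rigid} gives the first claim. For the second one, take a short non-straight $\widetilde\gamma$ from Theorem \ref{thm:flex}, and solve \eqref{eq:develop} together with $\dot u=-\Gamma(\dot\gamma)u$ for $(\gamma,u)$.
\end{proof}

The flat anisotropic model uses the connections $A_\vc=\sum_jc_j\tau_j\,\dd x^j$ with $\vc\in\R^3$. Here even most straight edges fail.

\begin{theorem}
Let $\gamma$ be a piecewise analytic path without immediate retracings. Then the parallel transport of $A_\vc$ along $\gamma$ is almost periodic in $\vc\in\R^3$ iff $\gamma$ is a polygon whose edges are parallel to the coordinate axes.
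\end{theorem}
\begin{proof}
Along such an edge, the transport is a periodic function of a single $c_j$. Conversely, almost periodicity passes to every affine line in $\R^3$. As in \cite{BF}, we first take the diagonal. By Corollary \ref{cor:polygon}, $\gamma$ is a polygon, and none of its corners reverses the direction.

Now take the line $(0,1,2)+c\,(1,1,1)$, i.e., $A_0=A_{(0,1,2)}$ and $e=A_\ast$. The curve $\widetilde\gamma$ is piecewise analytic and has the same corner angles as $\gamma$. So it has no immediate retracings, and it is a polygon by Corollary \ref{cor:polygon}. On an edge of $\gamma$ with direction $v$, differentiating \eqref{eq:develop} now gives $[A_0(v),v\cdot\tau]=0$. Hence $v$ is an eigenvector of $\diag(0,1,2)$.
\end{proof}

\appendix
\section{Classical Facts Used in the Text}

\paragraph{Almost periodic functions \cite{Bohr,Rudin}.}
A number $\xi$ is an $\varepsilon$-almost period of $f$ iff $\|f(\cdot+\xi)-f\|_\infty\le\varepsilon$. A continuous function on $\R$ is almost periodic iff, for each $\varepsilon>0$, these numbers are relatively dense, i.e., meet every interval of some fixed length. Equivalently, $f$ is a uniform limit of trigonometric polynomials. Equivalently again, $f$ extends continuously to the Bohr compactification. The last two descriptions apply on $\R^3$ as well.

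Approximation by trigonometric polynomials shows two further facts. Restrictions to affine lines are almost periodic, and the Poisson integral of $f$ at $\I y$ tends to the mean value of $f$ for $y\to\infty$.

\paragraph{Entire functions \cite{Levin}.}
Let $f,f_1,f_2$ be entire, of exponential type and bounded on $\R$. Put $\typ f:=\limsup_{y\to\infty}y^{-1}\log|f(\I y)|$. Then $|f(z)|\le\|f\|_{L^\infty(\R)}\,\e^{\im z\,\typ f}$ for $\im z>0$ (Phragm\'en--Lindel\"of), and
\[
 \typ(f_1+f_2)\le\max\{\typ f_1,\typ f_2\},\qquad \typ(f_1f_2)=\typ f_1+\typ f_2 .
\]
The last identity is Titchmarsh's theorem. If $|f(z)|\le \e^{a|\im z|}$ on $\C$, then $|f'|\le a$ on $\R$ (Bernstein's inequality).

\paragraph{Real trees \cite[Chapter 3]{Evans}.}
A real tree is a metric space in which any two points are joined by a unique arc, this arc being isometric to an interval. A connected metric space that satisfies the four-point inequality of Lemma \ref{lem:four} is a real tree.

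\paragraph{Van der Corput's lemma \cite[Chapter VIII]{Stein}.}
If $\phi$ is real and smooth with $|\phi''|\ge\lambda>0$ on an interval $I$, then $|\int_I\e^{\I\phi}|\le C\lambda^{-1/2}$ with an absolute constant $C$.

\end{document}
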